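\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hol}{\mathcal{H}^{\beta}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{Coro}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem*{remark}{Remark}

\title{On the weight decay regularized estimator\\ over multi-index models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the rate at which two-layer ReLU networks of unrestricted width, fitted by least squares with weight decay, learn a function of $k$ unknown linear combinations of $d>k$ covariates. For links of H\"older smoothness $1\le\beta\le (k+3)/2$, the squared error under the best tuning is $n^{-2\beta/(2\beta+d_*)}$ up to logarithmic factors, where $d_*=d(k+3)/(d+3)$. The lower bound holds for all values of the tuning parameter at once. For $(k+3)/2<\beta\le(k+5)/2$ and $k$ relevant coordinates we find a second exact exponent, which is faster than the minimax rate over networks of bounded norm. For no $\beta\ge1$ does weight decay attain the $k$-dimensional minimax rate. The proofs rest on local antiprojections and on a weighted compatibility inequality.
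\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The aim of this paper is to determine how well weight decay exploits hidden linear structure. Since \cite{bach17} it is known that wide two-layer networks with this penalty avoid the curse of dimensionality when the regression function depends on only $k$ linear combinations of the covariates. The known bounds are slower than the $k$-dimensional minimax rate. To our knowledge it has remained open whether this gap is due to the analysis or to the estimator, and what the true rate is. We show that the estimator has a gap, and we compute it.

Our main reference is \cite{orte18}, who refine the approach of \cite{dala17} in order to study total variation regularization on trees. Their idea is to project the noise on a small linear space and to compute \emph{locally} the length of what remains of each column of the design. These lengths become the weights in a compatibility inequality, and a signal of alternating signs shows that their compatibility bound can be tight. We follow this plan with neurons in place of columns and with thin boxes in place of the constant segments of a path.

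Section \ref{sec1} describes the framework and the literature, and Section \ref{sec2} states the results. In Section \ref{sec3} we calculate the antiprojections. Section \ref{sec4} contains the compatibility inequality and the other tools for the upper bound, and Section \ref{sec5} those for the lower bounds. Section \ref{sec6} concludes. Most proofs are in the appendices.

\subsection{General framework}

Let $x_1,\dots,x_n$ be independent and uniform on $\Omega=[-1,1]^d$. We observe $Y_i=f^0(x_i)+\epsilon_i$, where the $\epsilon_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$, independent of the design, and $\sigma>0$. We write $\norm{\cdot}$ for the $L^2$-norm under the uniform law on $\Omega$, and $\norm{\cdot}_n$, $\ip{\cdot}{\cdot}$ for the empirical norm and inner product.

A \textbf{neuron} is a function $\psi_{w,b}(x)=(w\cdot x-b)_+$. A \textbf{network} is a function
\[
f=\ell+\sum_{l}\alpha_l\psi_{w_l,b_l},
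\]
where $\ell$ is affine and the sum is finite but of arbitrary length. \textbf{Weight decay} is the penalty $\lambda\sum_l(\alpha_l^2+|w_l|^2)$. As in \cite{parh23}, the biases and the affine part are not penalized. By homogeneity we may take $|w_l|=1$ and replace the penalty by $2\lambda\norm{\alpha}_1$. We may also take $|b_l|\le\sqrt d$, since all other neurons are affine on $\Omega$. The \textbf{weight decay regularized estimator} is any
\[
\hat f_\lambda\in\arg\min_{f}\left\{\norm{Y-f}_n^2+2\lambda\norm{\alpha}_1\right\},\qquad\lambda>0,
\]
the minimum being over all networks. For $\lambda=0$ it is any interpolating network with smallest $\norm\alpha_1$. Its parameters are denoted by $\hat\alpha_l,\hat w_l,\hat b_l$.

A signed measure $\mu$ on $S^{d-1}\times[-\sqrt d,\sqrt d]$ \textbf{represents} $f$ if $f-\int\psi_{w,b}\,d\mu$ is affine on $\Omega$. Let $\norm f_\V$ be the smallest total variation of such a measure. By Carath\'eodory's theorem, the values of $f$ at the design points are reproduced by a network with $n+1$ neurons and $\norm\alpha_1\le\norm f_\V$. So minimizers exist, and
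\begin{equation}\label{basic}
\norm{Y-\hat f_\lambda}_n^2+2\lambda\norm{\hat\alpha}_1\le\norm{Y-f}_n^2+2\lambda\norm f_\V\qquad\text{for all } f \text{ and all }\lambda\ge0 .
\end{equation}

\subsection{Multi-index models}

Let $1\le k<d$ and let $U\in\R^{k\times d}$ have orthonormal rows. We assume that
\[
f^0(x)=g(Ux),\qquad g\in\Hol .
\]
The \textbf{H\"older ball} $\Hol$ consists of the functions on $\R^k$ whose derivatives up to order $\lceil\beta\rceil-1$ are bounded by one, those of the highest order being H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant one. Both $U$ and the \textbf{link} $g$ are unknown.

\subsubsection{Notation}

We use orthonormal coordinates $x=(z,x')$ with $z=Ux$. The \textbf{tilt} of a unit vector $w$ is $\tau(w)=(1-|Uw|^2)^{1/2}$. Throughout,
\[
m=\frac{k+3}2,\qquad L=\log n .
\]
The positive constants $c,C$ depend only on $d,k,\beta,\sigma$ and may change from line to line, and $n$ is assumed to be larger than such a constant. We write $A\preceq B$ for $A\le L^CB$. ``With high probability'' means with probability at least $1-C/L$.

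\subsection{Review of the literature}

\subsubsection{Minimax rates}

The minimax squared error in the multi-index model has the order $n^{-2\beta/(2\beta+k)}$ found by \cite{ston82} for $k$ covariates, since $U$ is a finite-dimensional parameter; see \cite{gaif07} for $k=1$. Deep networks of suitably limited size attain this rate up to logarithms (\cite{baue19,schm20}).

\subsubsection{Oracle inequalities}

For two-layer networks controlled only through their norm, the following is known.
\begin{itemize}
\item \textbf{\cite{bach17}} bounds the excess risk for Lipschitz links and Lipschitz losses by $n^{-1/(k+3)}$, up to logarithms. For the squared loss, the same balance of approximation error and Rademacher complexity leads to $n^{-2/(k+5)}$.
\item \textbf{\cite{parh23}} obtain the rate $n^{-(d+3)/(2d+3)}$ over balls of $\norm\cdot_\V$, where it is minimax up to logarithms.
\item \textbf{\cite{yang24}} obtain, for a truncated estimator, the rate $n^{-2\beta/(2\beta+d)}$ over H\"older balls in $\R^d$ with $\beta<(d+3)/2$. Related path-norm bounds are given by \cite{li26}.
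\end{itemize}
Targets with finitely many neurons have been studied through dual certificates, for instance by \cite{akiy21} and \cite{zhou24}. On the negative side, \cite{arde23} show that minimum norm interpolation is statistically suboptimal for parities. We know of no earlier lower bound for weight decay over smooth multi-index classes that goes beyond the minimax bound.

\section{Rates for multi-index models}\label{sec2}

\begin{definition}[\textbf{Effective dimension and exponent}]
Let
\[
d_*=\frac{d(k+3)}{d+3}=k+\frac{3(d-k)}{d+3},\qquad
r=\begin{cases}\dfrac{2\beta}{2\beta+d_*},&1\le\beta\le m,\\[3mm]
\dfrac{d+3}{2d+3-\frac34(d-k)(1-m/\beta)},&m<\beta\le m+1 .\end{cases}
\]
\end{definition}

At $\beta=m$ both expressions equal $(d+3)/(2d+3)$.

\begin{theorem}[Upper bound]\label{tup}
Let $1\le\beta\le m+1$. If $\beta>m$, assume that $U$ selects $k$ of the coordinates. Choose $\lambda=n^{-r(\beta+m)/(2\beta)}$. For every $g\in\Hol$, with high probability,
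\[
\norm{\hat f_\lambda-f^0}^2\le L^{C}n^{-r}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tup}]
See Appendix \ref{appB}.
\end{proof}

\begin{theorem}[The bound is tight for all tuning parameters]\label{tlow}
Let $1\le\beta\le m+1$ and let $U$ be arbitrary. For every large $n$ there is a $g\in\H_\beta$ such that, with high probability,
\[
\inf_{\lambda\ge0}\ \norm{\hat f_\lambda-f^0}^2\ge L^{-C}n^{-r}.
\]
Here $\mathcal H_\beta=\Hol$, and the infimum also runs over all minimizers.
\end{theorem}

\begin{theorem}[Saturation]\label{tsat}
Let $\beta\ge1$. There is a fixed, infinitely differentiable link $g\in\Hol$ such that for every $U$, with high probability,
\[
\inf_{\lambda\ge0}\ \norm{\hat f_\lambda-f^0}^2\ge L^{-C}n^{-(k+3)/(2k+3)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{tlow} and \ref{tsat}]
See Appendix \ref{appC}.
\end{proof}

The infima are inside the probability. The lower bounds therefore cover cross-validation, minimum norm interpolation, and an oracle who selects $\lambda$ knowing both the data and $f^0$.

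\begin{Coro}[Weight decay is not minimax]
For all $1\le k<d$ and all $\beta\ge1$, the worst-case error of $\hat f_\lambda$ exceeds $n^{-2\beta/(2\beta+k)}$ by a power of $n$, however $\lambda$ is chosen.
\end{Coro}

\begin{proof}
For $\beta\le m$ use Theorem \ref{tlow} and $d_*>k$. For $\beta>m$ use Theorem \ref{tsat} and $\frac{k+3}{2k+3}<\frac{2\beta}{2\beta+k}$.
\end{proof}

\begin{example}[Lipschitz single-index models]
For $k=\beta=1$ we have $r=(d+3)/(3d+3)$. This equals $5/9$ for $d=2$ and decreases to $1/3$ as $d$ grows. The minimax exponent is $2/3$.
\end{example}

\begin{remark}
Since $d_*<\min(d,k+3)$, Theorem \ref{tup} improves on the bounds listed in Section \ref{sec1}. For $\beta\le m$, a bound of this order for a truncated estimator could also be assembled from the tools of \cite{bach17} and \cite{yang24}. The main new content is in the lower bounds and in the range $\beta>m$, where $r>(d+3)/(2d+3)$.
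\end{remark}

\section{Lengths of antiprojections by a local calculation}\label{sec3}

\subsection{Boxes adapted to the index space}

Let $0<\delta\le\rho\le1$. Tile $\R^d$ by boxes of side $\delta$ in the coordinates $z$ and of side $\delta/\rho$ in the coordinates $x'$. Their intersections with $\Omega$ are called \textbf{cells}. Let $\Pi$ be the orthogonal projection, for $\norm\cdot$, on the functions that are affine on each cell. Its rank is at most $C\rho^{d-k}\delta^{-d}$.

\begin{lemma}[Localizing the antiprojections]\label{lloc}
Let $\kappa(w)=\delta(1+\tau(w)/\rho)$. Then
\[
|\psi_{w,b}-\Pi\psi_{w,b}|(x)\le C\kappa(w)\,1\{|w\cdot x-b|\le C\kappa(w)\}.
\]
In particular, the antiprojection of $\psi_{w,b}$ has length at most $C\kappa(w)^{3/2}$.
\end{lemma}

\begin{proof}
The projection acts on each cell separately. On a convex set, the supremum of an affine function is at most $C$ times its root mean square; by affine invariance and John's theorem, $C$ depends only on $d$. Hence $\Pi$ is bounded in the supremum norm on each cell.

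If the hyperplane $w\cdot x=b$ misses a cell, the neuron is affine there and its antiprojection vanishes. If the hyperplane meets the cell, then $|w\cdot x-b|\le C\kappa(w)$ on the cell, and so $|\psi_{w,b}|\le C\kappa(w)$ there.
\end{proof}

\begin{lemma}[Weighted bound on the noise]\label{lnoise}
Fix at most $CL$ pairs $(\delta,\rho)$ with $L/n\le\delta\le\rho\le1$. With high probability, for each of these pairs, each $h$ and each $\mu$ representing $h$,
\[
|\ip\epsilon h|\le CL\sqrt{\frac{\rho^{d-k}\delta^{-d}}n}\,\norm h+C\sqrt{\frac{L\delta^3}{n}}\int\Big(1+\frac{\tau(w)^2}{\rho^2}\Big)\,d|\mu| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lnoise}]
See Appendix \ref{appA}.
\end{proof}

\subsection{Choice of the boxes}

We index the boxes by the error level $v$ that their dimension produces. Put $v_j=n^{-(j+3)/(2j+3)}$ for $j\in\{k,d\}$, so that $v_k<v_d$. For $v\in[v_k,1]$ define
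\[
(\delta_v,\rho_v)=\begin{cases}\big((nv)^{-1/d},\ 1\big),&v\ge v_d,\\[1mm]
\big((v\sqrt n)^{2/3},\ (nv\delta_v^d)^{1/(d-k)}\big),&v<v_d,\end{cases}
\qquad \lambda_v=\frac{\delta_v^{3/2}}{\sqrt n\,\rho_v^2}.
\]
The following properties are obtained by substitution.
\begin{itemize}
\item[(P1)] We have $\rho_v^{d-k}\delta_v^{-d}=nv$, $\ \delta_v\le\rho_v\le1$ and $n^{-1/2}\le\delta_v\le n^{-1/(2d+3)}$. At $v=v_k$, $\delta_v=\rho_v=n^{-1/(2k+3)}$.
\item[(P2)] We have $\lambda_v\rho_v^2\le v$, with equality if $v\le v_d$.
\item[(P3)] The function $v\mapsto\lambda_v$ is continuous and decreasing. It is proportional to a power of $v$ on each side of $v_d$.
\item[(P4)] The level $v_*=n^{-r}$ solves $\lambda_v=v^{(\beta+m)/(2\beta)}$, and $v_*\ge v_d$ if and only if $\beta\le m$. Moreover $v_*\ge n^cv_k$. For $\beta>m$ this last statement amounts to $1-m/\beta<4/(k+3)$, which holds because $\beta\le m+1$.
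\end{itemize}
Thus the tuning parameter of Theorem \ref{tup} is $\lambda_{v_*}$. Lemma \ref{lnoise}, applied to the pairs $(L^{-4}\delta_v,\rho_v)$, gives the following.

\begin{Coro}\label{cnoise}
Fix at most $CL$ levels $v\in[v_k,1]$. With high probability, for each of them, each $h$ and each $\mu$ representing $h$,
\[
|\ip\epsilon h|\le L^{2d+2}\sqrt v\,\norm h+L^{-5}\lambda_v\int\big(\rho_v^2+\tau(w)^2\big)\,d|\mu| .
\]
\end{Coro}

\section{Upper bound}\label{sec4}

\subsection{Compatibility inequality}

The first lemma is known; see \cite{bach17} for the sphere and \cite{mao24}. We include its short proof.

\begin{lemma}[Sobolev embedding]\label{lemb}
Let $1\le j\le d$, let $A\in\R^{j\times d}$ have orthonormal rows and let $u\in H^{(j+3)/2}(\R^j)$. Then $x\mapsto u(Ax)$ is represented by a measure on neurons with $w$ in the row space of $A$, of total variation at most $C\big(\int|\xi|^{j+3}|\hat u(\xi)|^2d\xi\big)^{1/2}$.
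\end{lemma}

When $v<v_d$, the weights in Corollary \ref{cnoise} are small only for neurons of small tilt. The next lemma supplies the matching statement: a network that is close to $f^0$, and not much more expensive, has few tilted neurons.

\begin{lemma}[Weighted compatibility inequality]\label{lcomp}
Let $m<\beta\le m+1$, let $U$ select $k$ coordinates and let $1/n\le\eta\le1/2$. Every network $f$ satisfies
\[
\frac12\sum_l|\alpha_l|\tau(w_l)^2\le\norm\alpha_1-\norm{f^0}_\V+C\eta^{-m}\norm{f-f^0}+CL\eta^{\beta-m}.
\]
\end{lemma}

\subsection{From the empirical norm to the population norm}

The following lemma allows us to analyze $\hat f_\lambda$ without truncating it.

\begin{lemma}\label{lsamp}
With high probability, every $h$ with $\norm h_\V<\infty$ satisfies
\[
\norm h^2\le C\norm h_n^2+CL^5n^{-1-2/d}\norm h_\V^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lemb}, \ref{lcomp} and \ref{lsamp}]
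See Appendix \ref{appB}.
\end{proof}

\section{Tightness}\label{sec5}

A large $\lambda$ erases the oscillations of the link, while a small $\lambda$ lets the network fit noise in all $d$ directions. We construct one signal on which both effects occur. The method is to exhibit a competitor with a small objective value and then to show that no network close to $f^0$ can match it. This is in the spirit of \cite{chat14}, \cite{vand18} and \cite{bell18}.

\subsection{A least favourable signal}

Fix a smooth function $p\ge0$, supported in $[0.2,0.4]$ and positive on $[0.22,0.38]$. With $d\theta$ the uniform law on $S^{k-1}$, put
\[
\Gamma(t)=\int p(b)(t-b)_+\,db,\qquad f_1(x)=\int\Gamma(\theta\cdot z)\,d\theta,\qquad M_1=\int p .
\]
Then $f_1$ is represented by a positive measure of mass $M_1$ on neurons of zero tilt. We scale $p$ so that, on $\Omega$, $f_1$ has a smooth link in $\frac12\Hol$.

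\begin{lemma}[The compatibility inequality can be tight]\label{lsig}
There is a constant $C_0$ such that the following holds. For a network $f$ put
\[
D=\norm\alpha_1-M_1+C_0\norm{f-f_1}.
\]
\begin{itemize}
\item[(i)] We have $D\ge\frac12\sum_l|\alpha_l|\tau(w_l)^2$.
\item[(ii)] For every $\eta\in[1/n,c]$ there is a function $f_2(x)=g_2(Ux)$ with $g_2\in\frac12\Hol$, $\norm{f_2}_\infty\le C\eta^\beta$ and $\norm{f_2}_\V\le C\eta^{\beta-m}$, such that for every network
\[
D\ge L^{-1/2}\eta^{-m}\big(c\eta^\beta-C\norm{f-f_1-f_2}\big).
\]
\end{itemize}
\end{lemma}

\subsection{The cost of fitting the noise}

\begin{lemma}[Competitors]\label{lfit}
Fix at most $CL$ levels $v\in[v_k,1]$. With high probability, for each of them there is a function $h_v$ with
\[
\ip\epsilon{h_v}-\norm{h_v}_n^2\ge cL^{-3}v,\qquad\norm{f_1+h_v}_\V\le M_1+Cv/\lambda_v ,
\]
and there is a function $h^\circ$ with
\[
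\ip\epsilon{h^\circ}-\norm{h^\circ}_n^2\ge cL^{-3}v_k,\qquad\norm{f_1+h^\circ}_\V\le M_1 .
\]
\end{lemma}

\begin{remark}
For $v<v_d$, the competitor spreads the positive mass of $f_1$ over neurons of tilt at most $\rho_v$, which costs $C\rho_v^2$. It then rearranges this mass according to the noise, which costs nothing. This is the source of the second exponent.
\end{remark}

\begin{lemma}[Interpolation]\label{lint}
With high probability there is a function $u$ with $u(x_i)=\epsilon_i$ for all $i$ and
\[
\norm u_\V\preceq n^{1/2+3/(2d)}\quad\text{if }d\ge3,\qquad\norm u_\V\preceq n^{3/2}\quad\text{if }d=2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lsig}, \ref{lfit} and \ref{lint}]
See Appendix \ref{appC}.
\end{proof}

\section{Conclusion}\label{sec6}

For links of smoothness $1\le\beta\le(k+3)/2$, weight decay learns a $k$-index model as if the dimension were $k+3(d-k)/(d+3)$. Not knowing the index space always costs a power of $n$, but never as much as three dimensions. The loss persists for all smoother links, and the same local antiprojection bound drives the upper and the lower estimates.

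Our results concern global minimizers and fixed $d$, and we have not optimized the logarithmic factors. We have not determined the exact exponent for $\beta>(k+5)/2$. For $(k+3)/2<\beta\le(k+5)/2$, the lower bound holds for every $U$, but the matching upper bound is proved only for coordinate subspaces.

\appendix

\section{Proofs of Section \ref{sec3}}\label{appA}

\begin{proof}[Proof of Lemma \ref{lnoise}]
Fix one pair $(\delta,\rho)$ and put $r_{w,b}=\psi_{w,b}-\Pi\psi_{w,b}$. Since $\Pi$ preserves affine functions,
\[
\ip\epsilon h=\ip\epsilon{\Pi h}+\int\ip\epsilon{r_{w,b}}\,d\mu .
\]

\textbf{Projected part.} Let $\varphi_1,\dots,\varphi_N$ be an orthonormal basis of the range of $\Pi$, and let $Z^2=\sum_j\ip\epsilon{\varphi_j}^2$. Then $|\ip\epsilon{\Pi h}|\le Z\norm h$ and $\ex Z^2=\sigma^2N/n$. By Markov's inequality, $Z\le\sigma L\sqrt{N/n}$ outside an event of probability $L^{-2}$.

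\textbf{Antiprojected part.} Take an $n^{-5}$-net of the parameters $(w,b)$ with at most $n^C$ points. The slab in Lemma \ref{lloc} has probability at most $C\kappa(w)$, and $\kappa(w)\ge L/n$. By the Chernoff bound, with probability at least $1-1/n$ each slab of the net contains at most $Cn\kappa(w)$ design points. Then $\norm{r_{w,b}}_n^2\le C\kappa(w)^3$ on the net. Given the design, the Gaussian tail bound shows that with probability at least $1-1/n$
\[
|\ip\epsilon{r_{w,b}}|\le C\sqrt{L/n}\ \kappa(w)^{3/2}
\]
on the net. The map $(w,b)\mapsto r_{w,b}$ is $C$-Lipschitz in the supremum norm, and $\norm\epsilon_n\le2\sigma$ with probability at least $1-1/n$. So the bound extends to all $(w,b)$. Finally $\kappa(w)^{3/2}\le C\delta^{3/2}(1+\tau(w)^2/\rho^2)$. A union bound over the pairs completes the proof.
\end{proof}

\section{Proofs of Section \ref{sec4} and of the upper bound}\label{appB}

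We first record a decomposition of the link. Multiply $g$ by a smooth cutoff equal to one on $\{|z|\le\sqrt d\}$, which does not change $f^0$ on $\Omega$. The Littlewood--Paley blocks of the product, at frequency $2^j$, have $L^2$-norm and supremum norm at most $C2^{-j\beta}$. For $1/n\le\eta\le1/2$ let $g_\eta$ be the sum of the blocks with $2^j\le1/\eta$. Then
\begin{equation}\label{LP}
\norm{g-g_\eta}_\infty\le C\eta^\beta,\qquad
\norm{g-g_\eta}_{H^s}\le C\eta^{\beta-s}\ \ (s<\beta),\qquad
\norm{g_\eta}_{H^s}\le CL\eta^{\beta-s}\ \ (s\ge\beta).
\end{equation}
We use this for $s\in\{m,m+1\}$. If $\beta>m$, then also $\norm g_{H^m}\le C$.

\begin{proof}[Proof of Lemma \ref{lemb}]
By density we may assume that $u$ is a Schwartz function. Fourier inversion in polar coordinates gives
\[
u(z)=\int_{S^{j-1}}u_\theta(\theta\cdot z)\,d\theta,\qquad u_\theta(t)=c\int_\R\hat u(\omega\theta)|\omega|^{j-1}e^{i\omega t}\,d\omega .
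\]
For $|t|\le\sqrt d$, the function $u_\theta(t)$ differs from $\int_{-\sqrt d}^{\sqrt d}u_\theta''(b)(t-b)_+\,db$ by an affine function. By Plancherel's theorem, $\iint|u_\theta''(b)|^2\,db\,d\theta=C\int|\xi|^{j+3}|\hat u(\xi)|^2d\xi$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lcomp}]
Here $\Omega=[-1,1]^k\times[-1,1]^{d-k}$. Let $\bar f(z)$ be the average of $f(z,x')$ over $x'$. Let $\varphi$ be a smooth probability density supported in $[-1,1]^k$, and define
\[
Tf(x)=\int\bar f\big((1-\eta)z+\eta\zeta\big)\varphi(\zeta)\,d\zeta,\qquad x\in\Omega .
\]
Only values of $f$ on $\Omega$ are used, and $T$ maps affine functions to affine functions. We need three estimates.

First, $T\psi_{w,b}$ is an average of neurons whose weight vector has length $(1-\eta)|Uw|\le1-\tau(w)^2/2$. Hence $T$ does not increase $\norm\cdot_\V$, and
\[
\norm{Tf}_\V\le\norm\alpha_1-\frac12\sum_l|\alpha_l|\tau(w_l)^2 .
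\]

Second, extend $\bar h$ by zero outside $[-1,1]^k$. Then $Th$ is a dilation of the convolution of $\bar h$ with a smooth kernel at scale $\eta$. Lemma \ref{lemb} gives $\norm{Th}_\V\le C\eta^{-m}\norm h$.

Third, identify a function of $z$ with the corresponding function on $\Omega$. We have
\[
(Tg_\eta-g_\eta)(z)=\int\varphi(\zeta)\int_0^\eta(\zeta-z)\cdot\nabla g_\eta\big((1-t)z+t\zeta\big)\,dt\,d\zeta .
\]
After multiplication by a smooth cutoff, the right-hand side has $H^m$-norm at most $C\eta\norm{g_\eta}_{H^{m+1}}$. By Lemma \ref{lemb} and \eqref{LP},
\[
\norm{f^0-Tf^0}_\V\le C\eta\norm{g_\eta}_{H^{m+1}}+C\norm{g-g_\eta}_{H^m}\le CL\eta^{\beta-m}.
\]

Insert the three estimates in $\norm{f^0}_\V\le\norm{Tf}_\V+\norm{T(f-f^0)}_\V+\norm{f^0-Tf^0}_\V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lsamp}]
We use the following case of Theorem 1 of \cite{sreb10}. Let $\mathcal F$ be a class of functions bounded by one, and let $\mathcal R_n$ be its largest Rademacher complexity over all sets of $n$ points. With probability at least $1-1/n$,
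\begin{equation}\label{sst}
\norm u^2\le2\norm u_n^2+C\big(L^3\mathcal R_n^2+L/n\big)\qquad\text{for all }u\in\mathcal F .
\end{equation}

Split the sample into two halves, with empirical norms $\norm\cdot_{(1)}$ and $\norm\cdot_{(2)}$. Partition $\Omega$ into congruent cubes of side $s\asymp(CL/n)^{1/d}$, with $C$ large. By the matrix Chernoff bound, with probability at least $1-1/n$,
\[
\tfrac12\norm{\ell1_Q}^2\le\norm{\ell1_Q}_{(a)}^2\le2\norm{\ell1_Q}^2
\]
for $a=1,2$, all cubes $Q$ and all affine $\ell$.

Let $\Pi_1$ be the least squares fit, on the first half, by functions that are affine on each cube. By the display for $a=1$, $\Pi_1$ is bounded in the supremum norm on each cube. As in Lemma \ref{lloc}, $|\psi_{w,b}-\Pi_1\psi_{w,b}|\le Cs$.

Condition on the first half, and let $\mathcal F$ consist of the functions $(h-\Pi_1h)/(Cs)$ with $\norm h_\V\le1$. This class lies in the closed symmetric convex hull of a family that is bounded by one and has a $1/n$-net of size $n^C$ in the supremum norm. Hence $\mathcal R_n\le C\sqrt{L/n}$. Applying \eqref{sst} to the second half gives
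\[
\norm{h-\Pi_1h}^2\le2\norm{h-\Pi_1h}_{(2)}^2+CL^4s^2n^{-1}\norm h_\V^2 .
\]
Finally, $\norm{\Pi_1h}_{(2)}\le\sqrt2\norm{\Pi_1h}\le2\norm{\Pi_1h}_{(1)}\le2\norm h_{(1)}$, and $s^2\le CLn^{-2/d}$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tup}]
Write $v=v_*$, $\lambda=\lambda_v$ and $\eta=v^{1/(2\beta)}$. By (P4),
\begin{equation}\label{bal}
\lambda\eta^{-m}=\sqrt v,\qquad\lambda\eta^{\beta-m}=v .
\end{equation}
We also have
\begin{equation}\label{room}
\eta^{-2m}=n^{rm/\beta}\le n^{1+2/d-c}.
\end{equation}
This is clear if $\beta>m$. If $1\le\beta\le m$, then $\frac{rm}\beta=\frac{d+3}d\cdot\frac{d_*}{2\beta+d_*}<\frac{d+3}{d+2}<1+\frac2d$.

We work on the events of Corollary \ref{cnoise} and Lemma \ref{lsamp}. We first show, for a suitable $h$, that
\begin{equation}\label{goal}
\norm h_n^2\preceq\sqrt v\norm h+v,\qquad\norm h_\V\preceq1+\eta^{-m}\big(\norm h+\sqrt v\big).
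\end{equation}

\textbf{The case $\beta\le m$.} Here $\rho_v=1$. Let $f^*(x)=g_\eta(Ux)$ and $h=\hat f_\lambda-f^*$. By \eqref{LP}, Lemma \ref{lemb} and \eqref{bal}, we have $\norm{f^*-f^0}_\infty^2\le Cv$ and $\lambda\norm{f^*}_\V\le CLv$. Inequality \eqref{basic} and Corollary \ref{cnoise} give
\[
\norm{\hat f_\lambda-f^0}_n^2+2\lambda\norm{\hat\alpha}_1\le CLv+2L^{2d+2}\sqrt v\norm h+4L^{-5}\lambda\big(\norm{\hat\alpha}_1+\norm{f^*}_\V\big).
\]
Hence $\norm h_n^2+\lambda\norm h_\V\preceq\sqrt v\norm h+v$, which implies \eqref{goal}.

\textbf{The case $\beta>m$.} Let $h=\hat f_\lambda-f^0$, and let $D$ be the right-hand side in Lemma \ref{lcomp} for $f=\hat f_\lambda$. Then
\[
\sum_l|\hat\alpha_l|\tau(\hat w_l)^2\le2D,\qquad\norm{\hat\alpha}_1\le C+D .
\]
By Lemma \ref{lemb}, $f^0$ is represented by a measure of total variation at most $C$ on neurons of zero tilt. Corollary \ref{cnoise} and (P2) therefore give
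\[
\ip\epsilon h\le L^{2d+2}\sqrt v\norm h+CL^{-5}(v+\lambda D).
\]
By \eqref{basic} with $f=f^0$ and by \eqref{bal},
\[
\norm h_n^2+2\lambda D\le2\ip\epsilon h+C\sqrt v\norm h+CLv .
\]
Hence $\norm h_n^2+\lambda D\preceq\sqrt v\norm h+v$. Since $\norm h_\V\le C+D$, we obtain \eqref{goal}.

\textbf{Conclusion.} Insert \eqref{goal} in Lemma \ref{lsamp} and use \eqref{room} and $v\ge1/n$. This gives
\[
\norm h^2\le L^C\big(\sqrt v\norm h+v+n^{-c}\norm h^2\big),
\]
so $\norm h^2\preceq v$. In both cases $\norm{\hat f_\lambda-f^0}\le\norm h+C\sqrt v$.
\end{proof}

\section{Proofs of Section \ref{sec5} and of the lower bounds}\label{appC}

\begin{proof}[Proof of Lemma \ref{lsig}]
\textbf{Test functionals.} Let $\chi$ be a bounded probability density on $\{|x'|\le1/2\}$. For a smooth $G$ supported in $\{|z|<1/2\}$ define
\[
\Lambda_G(f)=\iint\Delta G(z)\,\chi(x')\,f(z,x')\,dz\,dx' .
\]
The integrand is supported in the unit ball, which lies in $\Omega$. Thus $|\Lambda_G(f)|\le C\norm{\Delta G}_{L^2}\norm f$, and $\Lambda_G$ vanishes on affine functions.

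For $\theta\in S^{k-1}$, integration by parts gives $\int\Delta G(z)(\theta\cdot z-b)_+\,dz=\mathcal RG(\theta,b)$. Here the Radon transform $\mathcal RG(\theta,b)$ is the integral of $G$ over $\{\theta\cdot z=b\}$. For fixed $x'$, a neuron on $\R^d$ is $|Uw|$ times a neuron in $z$ with unit weight vector, or a constant. So if $|\mathcal RG|\le1$, every network satisfies
\begin{equation}\label{dual}
\Lambda_G(f)\le\sum_l|\alpha_l||Uw_l|\le\norm\alpha_1-\frac12\sum_l|\alpha_l|\tau(w_l)^2 .
\end{equation}

\textbf{Part (i).} Let $\gamma:\R\to[0,1]$ be smooth and even, equal to one on $[0.2,0.4]$ and supported in $\{0.1<|b|<0.45\}$. There is a smooth radial $G_1$, supported in $\{|z|\le0.45\}$, with $\mathcal RG_1(\theta,b)=\gamma(b)$. For $k=1$ take $G_1=\gamma$. For $k\ge2$ use the range and support theorems in \citet[Chapter I]{helg99}: an even, smooth function of $(\theta,b)$ vanishing for $|b|\ge R$, whose $j$-th moment in $b$ is a homogeneous polynomial of degree $j$ in $\theta$ for every $j$, is the Radon transform of a smooth function supported in $\{|z|\le R\}$. In our case the odd moments vanish and the even ones are multiples of $|\theta|^j$.

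Since $\gamma=1$ on the support of $p$, we have $\Lambda_{G_1}(f_1)=M_1$. Hence $\Lambda_{G_1}(f)\ge M_1-C_0\norm{f-f_1}$, and \eqref{dual} gives (i).

\textbf{Part (ii).} Let $B\ne0$ be smooth and supported in the open unit ball of $\R^k$. Let $z_j$ be the points of $2\eta\mathbb Z^k$ with $|z_j|\le0.05$. For signs $\zeta_j$ put
\[
G(z)=\eta^2\sum_j\zeta_jB\Big(\frac{z-z_j}\eta\Big),\qquad u=\Delta G .
\]
The summands have disjoint supports. Therefore $\norm u_{L^2}\asymp1$, the derivatives of $u$ of order $s$ are bounded by $C\eta^{-s}$, and $\norm u_{H^m}\le C\eta^{-m}$.

For each $(\theta,b)$, the value $\mathcal RG(\theta,b)$ is a signed sum of at most $C\eta^{-(k-1)}$ terms, each of size at most $C\eta^{k+1}$. Also $\mathcal RG$ is $C$-Lipschitz. Take the signs at random and apply Hoeffding's inequality on a net of mesh $\eta^m$. This shows that for some choice of signs
\[
\sup|\mathcal RG|\le C\sqrt L\,\eta^{k+1-(k-1)/2}=C\sqrt L\,\eta^m .
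\]

Put $G_2=cL^{-1/2}\eta^{-m}G$ and $g_2=c\eta^\beta u$, with $c$ small. Then $|\mathcal RG_2|\le1$ and $g_2\in\frac12\Hol$. The bounds on $f_2$ follow from the bounds on $u$ and Lemma \ref{lemb}.

The transform $\mathcal RG_2$ vanishes for $|b|\ge0.1$. Consequently $|\mathcal R(G_1+G_2)|\le1$ and $\Lambda_{G_2}(f_1)=0$. Applying \eqref{dual} to $G_1+G_2$ gives
\[
D\ge\Lambda_{G_2}(f)=\Lambda_{G_2}(f_2)+\Lambda_{G_2}(f-f_1-f_2).
\]
The first term is at least $cL^{-1/2}\eta^{\beta-m}$. The second is at least $-CL^{-1/2}\eta^{-m}\norm{f-f_1-f_2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lfit}]
Fix a level $v$, and write $\delta=\delta_v$, $\rho=\rho_v$ and $N=nv$. Then $n^{1/5}\le N\le n$. We smooth the noise with ridge wavelets, as in \cite{cand99}.

\textbf{A kernel.} Let $\Psi\ne0$ be smooth and supported in $[-1,1]$, with $d$ vanishing moments. Let $dy$ be the uniform law on the unit ball of $\R^{d-k}$. For $a=(\theta,y,b)$ with $b\in[0.25,0.35]$ put $da=d\theta\,dy\,db$ and
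\[
\Psi_a(x)=\delta\,\Psi\Big(\frac{\theta\cdot z+\rho\,y\cdot x'-b}\delta\Big),\qquad K(x,\tilde x)=\int\Psi_a(x)\Psi_a(\tilde x)\,da .
\]
Integration in $b$ shows that $K(x,x)\le C\delta^3$. The hyperplanes involved pass within distance $0.35$ of the origin, so $\norm{\Psi_a}^2\asymp\delta^3$. Thus $K$, as a positive operator on $L^2(\Omega)$, has trace of order $\delta^3$.

For $\phi$ supported in $\Omega$, Plancherel's theorem in $b$ gives
\[
\int\Big|\int\phi\,\Psi_a\,dx\Big|^2da\le C\iiint\delta^4|\hat\Psi(\delta\omega)|^2\,|\hat\phi(\omega\theta,\omega\rho y)|^2\,d\omega\,d\theta\,dy .
\]
The map $(\omega,\theta,y)\mapsto(\omega\theta,\omega\rho y)$ is two-to-one, with Jacobian proportional to $\rho^{d-k}|\omega|^{d-1}$. Moreover $|\hat\Psi(\omega)|^2\le C|\omega|^{d-1}$. So the operator norm of $K$ is at most $C\delta^{d+3}\rho^{-(d-k)}=C\delta^3/N$, by (P1). The squared Hilbert--Schmidt norm is at most the operator norm times the trace, that is,
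\begin{equation}\label{HS}
\ex K(x_1,x_2)^2\le C\delta^6/N .
\end{equation}

\textbf{The competitor.} Put $\xi_a=\ip\epsilon{\Psi_a}$, $t=L^{-3}N\delta^{-3}$ and $h_v=t\int\xi_a\Psi_a\,da$. Then
\[
\ip\epsilon{h_v}=tQ,\qquad Q=\frac1{n^2}\sum_{i,j}\epsilon_i\epsilon_jK(x_i,x_j).
\]
We have $\ex Q\asymp\delta^3/n$. By \eqref{HS} and $N\le n$, the variance of $Q$ is at most $C\delta^6/(n^2N)$. So $\ip\epsilon{h_v}\ge cL^{-3}v$ outside an event of probability $C/N$. Next,
\[
\ex\norm{h_v}_n^2=\frac{t^2\sigma^2}{n^3}\sum_{i,j}\ex K(x_i,x_j)^2\le CL^{-6}v .
\]
Hence $\norm{h_v}_n^2\le CL^{-4}v$ outside an event of probability $L^{-2}$. This proves the first inequality of the lemma.

\textbf{Its cost.} The net argument in the proof of Lemma \ref{lnoise} gives $\sup_a|\xi_a|\le C\sqrt{L\delta^3/n}$ with probability at least $1-C/n$. We can write
\[
h_v(x)=\iiint q(\theta,y,b)\,(\theta\cdot z+\rho\,y\cdot x'-b)_+\,d\theta\,dy\,db,
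\]
where
\[
q(\theta,y,b)=t\int_{0.25}^{0.35}\xi_{(\theta,y,b')}\,\frac1\delta\Psi''\Big(\frac{b-b'}\delta\Big)\,db' .
\]
The density $q$ vanishes for $b\notin[0.22,0.38]$, and it satisfies
\[
\int q(\theta,y,b)\,db=0,\qquad|q|\le Ct\sup_a|\xi_a|\le CL^{-5/2}\frac v{\lambda_v\rho^2}.
\]
If $v\ge v_d$, then $\rho=1$ and $\norm{h_v}_\V\le Cv/\lambda_v$, as required.

If $v<v_d$, then $|q|\le CL^{-5/2}$ by (P2), and so $p+q\ge0$. Define
\[
f_{1,\rho}(x)=\iint\Gamma(\theta\cdot z+\rho\,y\cdot x')\,d\theta\,dy .
\]
The function $f_{1,\rho}+h_v$ is the integral of the nonnegative density $p+q$, of mass $M_1$, against neurons whose weight vectors have length at most $1+\rho^2/2$. Thus $\norm{f_{1,\rho}+h_v}_\V\le(1+\rho^2/2)M_1$. Since $y$ is centered, Taylor's formula gives
\[
(f_{1,\rho}-f_1)(x)=\rho^2\iint\!\!\int_0^1(1-s)(y\cdot x')^2\,p(\theta\cdot z+s\rho\,y\cdot x')\,ds\,d\theta\,dy .
\]
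On bounded sets, every derivative of this integral is bounded uniformly in $\rho$. A cutoff and Lemma \ref{lemb} with $j=d$ yield $\norm{f_{1,\rho}-f_1}_\V\le C\rho^2$. Since $\rho^2=v/\lambda_v$, the second inequality follows. A union bound covers all the levels.

\textbf{The function $h^\circ$.} Take $v=v_k$, so that $N=\delta^{-k}$, and repeat the construction with $\rho$ replaced by $0$ in $\Psi_a$. The Plancherel computation, now in $\R^k$ and for the marginal of $\phi$, bounds the operator norm by $C\delta^{k+3}=C\delta^3/N$. The moment estimates and the bound $|q|\le CL^{-5/2}$ are unchanged. Now $f_1+h^\circ$ is represented by the nonnegative density $p+q$, which has mass $M_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lint}]
Let $s_i$ be the distance from $x_i$ to the nearest other design point. Let $B$ be smooth and supported in the open unit ball of $\R^d$, with $B(0)=1$. The function $u=\sum_i\epsilon_iB((\cdot-x_i)/s_i)$ interpolates the noise. By Lemma \ref{lemb} with $j=d$ and the independence of the $\epsilon_i$,
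\[
\ex\big[\norm u_\V^2\mid x_1,\dots,x_n\big]\le C\sum_is_i^{-3}.
\]
We have $\mathbb P(s_i\le s)\le Cns^d$. So with high probability all $s_i$ exceed $s_0=n^{-2/d}/L$. Also
\[
\ex\max(s_i,s_0)^{-3}\le C\int_{s_0}^\infty s^{-4}\min(1,ns^d)\,ds ,
\]
which is $\preceq n^{3/d}$ for $d\ge3$ and $\preceq n^2$ for $d=2$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlow}]
Let $C_1$ be a large constant, to be fixed below. Put
\[
v_0=L^{-C_1}v_*,\qquad\eta^\beta=L^{-2d-6}\sqrt{v_0},\qquad f^0=f_1+f_2,
\]
with $f_2$ from Lemma \ref{lsig}. The link of $f^0$ lies in $\Hol$. By (P4), $v_0\ge v_k$. By (P3) and (P4), $\lambda_{v_0}\preceq\lambda_{v_*}\le n^{-c}\sqrt{v_*}$, so
\begin{equation}\label{small}
\lambda_{v_0}\le\sqrt{v_0}.
\end{equation}
We use the levels $v_0,2v_0,4v_0,\dots$ in $[v_0,1]$, and denote the largest by $\bar v$. We work on the events of Corollary \ref{cnoise} and Lemmas \ref{lfit} and \ref{lint}, and on the event of Lemma \ref{lnoise} for one further pair, specified at the end. None of these events depends on $\lambda$.

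Fix $\lambda\ge0$ and a minimizer. Put $h=\hat f_\lambda-f_1$ and $e=\norm{\hat\alpha}_1-M_1$, so that $D=e+C_0\norm h$.

\textbf{Two inequalities.} Applying \eqref{basic} to $f=f_1+h'$ gives, for every $h'$,
\begin{equation}\label{lo}
\ip\epsilon h-\lambda e\ \ge\ \ip\epsilon{h'}-\norm{h'}_n^2-\norm{f_2}_\infty^2-\lambda\big(\norm{f_1+h'}_\V-M_1\big).
\end{equation}
With $h'=h_v$ from Lemma \ref{lfit}, this yields
\begin{equation}\label{gain}
\ip\epsilon h-\lambda e\ge cL^{-3}v\qquad\text{if }\lambda\le L^{-4}\lambda_v .
\end{equation}

In the other direction, Lemma \ref{lsig}(i) shows that $h$ is represented by a measure $\mu$ with
\[
\int(\rho_v^2+\tau(w)^2)\,d|\mu|\le\rho_v^2(2M_1+D)+2D .
\]
By Corollary \ref{cnoise} and (P2), $\ip\epsilon h\le L^{2d+2}\sqrt v\norm h+CL^{-5}(v+\lambda_vD)$. Since $D\ge0$, it follows that for any fixed $c'>0$
\begin{equation}\label{hi}
\ip\epsilon h-\lambda e\le\big(L^{2d+2}\sqrt v+C_0\lambda\big)\norm h+CL^{-5}v-\frac{\lambda D}2\qquad\text{if }\lambda\ge c'L^{-4}\lambda_v .
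\end{equation}

\textbf{Large $\lambda$.} Let $\lambda>L^{-4}\lambda_{v_0}$. Suppose that $\norm{\hat f_\lambda-f^0}\le c\eta^\beta$ for a small $c$. Then $\norm h\le C\eta^\beta$, and Lemma \ref{lsig}(ii) gives $D\ge cL^{-1/2}\eta^{\beta-m}$. In particular $C_0\norm h\le D/4$.

Combining \eqref{lo} for $h'=0$ with \eqref{hi} for $v=v_0$, we get $\lambda D\le Cv_0$. Hence
\[
\lambda_{v_0}\le CL^{9/2}v_0\,\eta^{m-\beta}\le L^{C_2}v_0^{(\beta+m)/(2\beta)},
\]
where $C_2$ does not depend on $C_1$. On the other hand, by (P3) and (P4),
\[
\lambda_{v_0}\ge\lambda_{v_*}=v_*^{(\beta+m)/(2\beta)}\ge L^{C_1/2}v_0^{(\beta+m)/(2\beta)}.
\]
For $C_1=2C_2+2$ this is a contradiction. So $\norm{\hat f_\lambda-f^0}\ge c\eta^\beta$.

\textbf{Intermediate $\lambda$.} Let $L^{-4}\lambda_{2v}<\lambda\le L^{-4}\lambda_v$ for some level $v<\bar v$. By (P3), both \eqref{gain} and \eqref{hi} apply. By \eqref{small}, $\lambda\le\sqrt v$. Therefore
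\[
\norm h\ge cL^{-2d-5}\sqrt v\ge cL\eta^\beta .
\]
Since $\norm{f_2}\le C\eta^\beta$, we obtain $\norm{\hat f_\lambda-f^0}\ge\eta^\beta$.

\textbf{Small $\lambda$.} Let $0\le\lambda\le L^{-4}\lambda_{\bar v}$. We have $e\ge-M_1$, $\bar v>1/2$ and $\lambda\le Cn^{-1/2}$. So \eqref{gain} gives $\ip\epsilon h\ge cL^{-3}$.

The function $f^0+u$, with $u$ from Lemma \ref{lint}, interpolates the data. By \eqref{basic}, or by definition if $\lambda=0$, we have $\norm{\hat\alpha}_1\le\norm{f^0+u}_\V$. By \eqref{room}, $\norm{f^0}_\V\le n^{1/2+1/d}$. Hence $\norm h_\V\le M$, where $M=L^Cn^{1/2+3/(2d)}$ if $d\ge3$ and $M=L^Cn^{3/2}$ if $d=2$.

Lemma \ref{lnoise}, with $\rho=1$ and $\delta=L^{-3}(\sqrt n/M)^{2/3}$, gives
\[
cL^{-3}\le CL(n\delta^d)^{-1/2}\norm h+CL^{-4}.
\]
So $\norm h^2\ge L^{-C}$ if $d\ge3$, and $\norm h^2\ge L^{-C}n^{-1/3}$ if $d=2$. For $d=2$ we have $r\ge5/9$. In both cases $\norm h$ exceeds $\eta^\beta$ by a power of $n$.

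Thus $\norm{\hat f_\lambda-f^0}^2\ge c\eta^{2\beta}\ge L^{-C}n^{-r}$ for all $\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsat}]
Repeat the previous proof with $f_2=0$ and $v_0=v_k$, so that $h=\hat f_\lambda-f^0$. Inequality \eqref{small} still holds, because $\lambda_{v_k}=n^{-(k+1)/(2k+3)}$. The arguments for intermediate and small $\lambda$ show that $\norm h^2\ge L^{-C}v_k$ whenever $\lambda\le L^{-4}\lambda_{v_k}$. For larger $\lambda$, inequality \eqref{hi} holds with $v=v_k$.

If $\lambda\le\sqrt{v_k}$, take $h'=h^\circ$ in \eqref{lo}. The right-hand side is then at least $cL^{-3}v_k$, and \eqref{hi} gives $\norm h\ge cL^{-2d-5}\sqrt{v_k}$.

If $\lambda>\sqrt{v_k}$, take $h'=-sf_1$ with $s=c\sqrt{v_k}$ and $c$ small. With high probability $|\ip\epsilon{f_1}|\le C\sqrt{L/n}$. The right-hand side of \eqref{lo} is then at least
\[
\lambda sM_1-Cs^2-Cs\sqrt{L/n}\ge\lambda sM_1/2 .
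\]
Now \eqref{hi} gives $\norm h\ge cL^{-2d-2}\sqrt{v_k}$.
\end{proof}

\end{document}
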